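\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\rD}{{\rm D}}
\newcommand{\rN}{{\rm N}}
\newcommand{\rX}{{\rm X}}
\newcommand{\rc}{{\rm c}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\HS}{{\rm HS}}
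\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ass}[1]{\textup{(\textsf{#1})}}

\begin{document}

\begin{center}
{\large\bf A NECESSARY AND SUFFICIENT CONDITION\\
FOR THE EXISTENCE AND UNIQUENESS\\
OF THE INTEGRATED DENSITY OF STATES\\
FOR MAGNETIC SCHR\"ODINGER OPERATORS\\
WITH UNBOUNDED RANDOM POTENTIALS\\}
\vspace{0.6cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
We determine when the integrated density of states of an ergodic magnetic
Schr\"odinger operator on $\R^d$, $d\ge2$, exists and is independent of the
boundary condition. No lower bound and no moments are assumed. The Dirichlet and
Neumann eigenvalue counts per volume converge almost surely to the trace per
volume of the spectral family, at its continuity points, if and only if the
Neumann counts per volume stay bounded. They do so if $V_-^{d/2}$, or
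$V_-\log(1+V_-)$ for $d=2$, has a finite mean. No weaker moment suffices: below
this threshold the Neumann counts may remain finite along a sequence of cubes and
yet stay away from the Dirichlet limit. Under the moment condition we also find
the limits at the discontinuities, for all Lipschitz shapes and for Robin boundary
conditions. These results sharpen a theorem of T.~Hupfer, H.~Leschke, P.~M\"uller
and S.~Warzel [Rev.\ Math.\ Phys.\ {\bf 13} (2001) 1547--1581].
\end{quote}

\tableofcontents

\section{Introduction}

The integrated density of states $N$ counts the energy levels per volume of a
particle in a disordered medium. To obtain it for a random Schr\"odinger operator
$\frac12(\ii\nabla+A)^2+V$, one restricts the operator to a large cube, counts the
eigenvalues below a given energy, and divides by the volume. This quotient should
converge, and its limit should depend neither on the sample nor on the boundary
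condition. For $A=0$ see \cite{KM,PF}. With magnetic fields, convergence goes back
to \cite{Mat,Uek}. Independence of the boundary condition, also called uniqueness,
was proved in \cite{Nak} for bounded $V$ and in \cite{DIM} for $V$ bounded from
below. Hupfer, Leschke, M\"uller and Warzel \cite[Thm.~3.1]{HLMW} admitted
operators which are unbounded from below. For a constant magnetic field they showed
that the Dirichlet and Neumann quotients converge almost surely to the trace per
volume of the spectral family, at every continuity point of the latter. They
require a finite moment of $|V|$ of order $2\lfloor d/4\rfloor+3$, and a further
moment condition which guarantees essential self-adjointness.

Our aim is to find the exact range of validity of this theorem. Its conclusion
obviously forces the Neumann quotients to be bounded. Our main result,
Theorem~\ref{main}, says that nothing else is needed, for any ergodic magnetic
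field. Theorem~\ref{all} determines the limits at the discontinuities of $N$.
Theorem~\ref{moment} gives a sufficient moment condition, which involves only the
negative part of $V$ and also covers other shapes and Robin conditions.
Theorem~\ref{counter} shows that this condition is optimal. Below it uniqueness can
fail, even for an operator which is bounded from below and has a finite integrated
density of states.

The proof in \cite{HLMW} approximates $V$ by bounded potentials, which is not
possible here. Nor can we apply the subadditive ergodic theorem to the Neumann
counting functions, because they need not be integrable. Instead we use homogeneity
to transport a crude bound from the origin to smaller cubes which line the boundary
of a large one. These cubes occupy little volume, and the crude bound improves
itself to the sharp one. The model for this step is Tanny's theorem \cite{Tan} that
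$\limsup X_n/n\in\{0,\infty\}$ almost surely for every stationary sequence
$X_n\ge0$.

\section{Random Schr\"odinger Operators with Ergodic Magnetic Fields}

\subsection{Basic Notation}

Throughout, $d\ge2$. Cubes are bounded, open and parallel to the axes. We write
$\Lambda_L(x)$ for the cube with centre $x$ and edge length $L$, and
$\Lambda_L:=\Lambda_L(0)$. The cube concentric with $Q$ and $R$ times as long is
$Q^R$. A sequence of cubes $Q_n$ is \emph{regular} if $|Q_n|\to\infty$ and
$0\in Q_n^R$ for some $R$ and all $n$. For $U\subset\R^d$ we put
$tU:=\{tx:x\in U\}$, and $\partial_rU$ is the set of points at distance at most $r$
from $\partial U$. The indicator function of $U$ is $\chi_U$, and
$\Theta:=\chi_{]0,\infty[}$. The ${\rm L}^2$-norm is $\|\cdot\|$, the
Hilbert--Schmidt norm is $\|\cdot\|_\HS$, and $V_\pm:=\max\{\pm V,0\}$. For $t\ge0$
let
\begin{equation}
 \Phi(t):=t^{d/2}\quad\text{if }d\ge3,\qquad
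 \Phi(t):=t\log(1+t)\quad\text{if }d=2 .
\end{equation}
Note that $\Phi(s+t)\le C(\Phi(s)+\Phi(t))$. Constants $C$ may change from line to
line, and $c$ stands for constants which depend only on $d$.

\subsection{Basic Assumptions and Definitions of the Operators}

Let $(\Omega,\mathcal A,\PP)$ be a complete probability space with expectation
$\EE$. Let $A:\Omega\times\R^d\to\R^d$ and $V:\Omega\times\R^d\to\R$ be jointly
measurable. We shall refer to three properties.
\begin{itemize}[leftmargin=3em]
\item[\ass L] For every $\omega$ the functions $|A^{(\omega)}|^2$ and
$V^{(\omega)}$ are locally integrable, and $V_-^{(\omega)}$ is form-bounded, with
relative bound zero, with respect to the Neumann Laplacian of every cube.
\item[\ass E] The group $\G=\Z^d$ or $\G=\R^d$ acts measurably and ergodically on
$\Omega$ by probability-preserving maps $\T_x$. One has
$V^{(\T_x\omega)}=V^{(\omega)}(\cdot-x)$, and
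$A^{(\T_x\omega)}-A^{(\omega)}(\cdot-x)$ is the gradient of a real function in
$W^{1,2}_\loc(\R^d)$.
\item[\ass M] $\displaystyle\EE\int_{\Lambda_1}\dd x\,\Phi(V_-(x))<\infty$.
\end{itemize}
Properties \ass L and \ass E are standing assumptions. We mostly suppress $\omega$.

\begin{remarks}
\begin{enumerate}
\item It is enough to have \ass L almost surely, since it holds on an invariant
set. The form bound in \ass L follows from $\Phi(V_-)\in{\rm L}^1_\loc$ by
Proposition~\ref{CLR}, hence almost surely from \ass E and \ass M.
\item Property \ass E asks for homogeneity of the magnetic field, not of $A$. It
includes constant, periodic and random fields. Translation by $x\in\G$, followed by
a gauge transformation, is a unitary operator $T_{x,\omega}$. It carries the forms
defined below for $\omega$ and $U$ into those for $\T_x\omega$ and $U+x$.
\end{enumerate}
\end{remarks}

Put $\Pi:=\ii\nabla+A$. For an open set $U$ let $\Q(U)$ consist of all
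$\psi\in{\rm L}^2(U)$ for which $\Pi\psi$ and $|V|^{1/2}\psi$ are square
integrable. Let $\Q_\rc(U)$ consist of those with compact support in $U$, and set
\begin{equation}
 h_U[\psi]:=\int_U\dd x\,\big(\tfrac12|\Pi\psi|^2+V|\psi|^2\big),\qquad h:=h_{\R^d}.
\end{equation}
For bounded $U$, the \emph{counting function} $N_{U,\rN}(E)$ is the supremum of the
dimensions of subspaces of $\Q(U)$ on which $h_U[\psi]<E\|\psi\|^2$ for $\psi\ne0$.
Replacing $\Q(U)$ by $\Q_\rc(U)$ defines $N_{U,\rD}(E)$.

\begin{proposition}\label{finite}
For a cube $\Lambda$, the form $h_\Lambda$ is closed and bounded from below on
$\Q(\Lambda)$. This form and the closure of its restriction to $\Q_\rc(\Lambda)$
define the Neumann and Dirichlet operators $H_{\Lambda,\rN}$ and $H_{\Lambda,\rD}$.
Both have discrete spectrum, and $N_{\Lambda,\rX}(E)$ is the number of eigenvalues
of $H_{\Lambda,\rX}$ strictly below $E$. This number is jointly measurable in
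$\omega$ and in the centre and edge length of $\Lambda$.
\end{proposition}

\begin{proof}
The inequality $|\nabla|\psi||\le|\Pi\psi|$, see \cite{LS}, transfers \ass L to the
magnetic form. Thus $h_\Lambda$ is closed and bounded from below, and its form norm
controls $\|\Pi\psi\|$. Discreteness follows from the bound \eqref{specfn} below.
The truncations $\psi\min\{1,n/|\psi|\}$ converge to $\psi$ in form norm and lie in
$W^{1,2}\cap{\rm L}^\infty$. Reflecting and mollifying them shows that
$\mathcal C^\infty(\overline\Lambda)$ and $\mathcal C_0^\infty(\Lambda)$ are cores
for the two forms. So $N_{\Lambda,\rX}(E)\ge k$ can be tested on $k$-tuples from a
fixed countable set of smooth functions, which gives measurability.
\end{proof}

By the measurable projection theorem, conditions on counting functions of the form
``for some cube'' or ``for all cubes'' therefore define events in $\mathcal A$.

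The \emph{infinite-volume operator} $H$ is the maximal one. Its domain consists of
those $\psi\in{\rm L}^2(\R^d)$ which are locally in $\Q$ and for which there is
$f\in{\rm L}^2(\R^d)$ with $h(\varphi,\psi)=\langle\varphi,f\rangle$ for all
$\varphi\in\Q_\rc(\R^d)$. Then $H\psi:=f$. Let $H_\rc$ be the restriction of $H$ to
functions of compact support.

\begin{proposition}\label{infinite}
The elements of $\mathcal D(H_\rc)$ supported in a cube $\Lambda$ are a form core
for $H_{\Lambda,\rD}$. The operator $H_\rc$ is symmetric, $H_\rc^\dagger=H$, and the
graph of $\overline{H_\rc}$ depends measurably on $\omega$.
\end{proposition}

\begin{proof}
Let $\zeta\in\mathcal C_0^\infty(\Lambda)$ be real and
$\psi\in\mathcal D(H_{\Lambda,\rD})$. Integration by parts gives
$\zeta\psi\in\mathcal D(H_\rc)$ and
\[
 H\zeta\psi=\zeta H_{\Lambda,\rD}\psi+K\psi,\qquad
 K\psi:=\ii\nabla\zeta\cdot\Pi\psi-\tfrac12(\Delta\zeta)\psi .
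\]
Given $\varphi\in\Q_\rc(\Lambda)$, approximate it in form norm by such $\psi$ and
take $\zeta=1$ near its support. This proves the first claim. The inclusion
$H\subset H_\rc^\dagger$ follows from the definition. If
$u\in\mathcal D(H_\rc^\dagger)$, then
$\langle H_{\Lambda,\rD}\psi,\zeta u\rangle
=\langle\zeta\psi,H_\rc^\dagger u\rangle-\langle K\psi,u\rangle$ is bounded by the
form norm of $\psi$. Hence $\zeta u\in\Q(\Lambda)$, and the first claim gives
$u\in\mathcal D(H)$. Finally, take $\zeta_n\in\mathcal C_0^\infty(\Lambda_n)$ equal
to one on $\Lambda_{n/2}$ and a dense sequence $(f_k)$ in ${\rm L}^2(\R^d)$. The
graph is the closed span of the measurable vectors $(\psi,H\psi)$ with
$\psi=\zeta_n(H_{\Lambda_n,\rD}-\ii)^{-1}\chi_{\Lambda_n}f_k$.
\end{proof}

If the differential operator is essentially self-adjoint on
$\mathcal C_0^\infty(\R^d)$, as in \cite{HLMW}, then $H$ is its closure.

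\section{The Integrated Density of States}

\subsection{Existence and Uniqueness}

When $H$ is almost surely self-adjoint, the \emph{integrated density of states} is
the non-decreasing, left-continuous function
\begin{equation}\label{IDS}
 N(E):=\EE\,\Tr\big[\chi_{\Lambda_1}\Theta(E-H)\chi_{\Lambda_1}\big].
\end{equation}
The following theorem is our main result. In it $L$ tends to infinity through all
real values.

\begin{theorem}\label{main}
Assume \ass L and \ass E. For $E_0\in\R$ let $\Omega(E_0)$ be the event
\begin{equation}\label{bounded}
 \limsup_{L\to\infty}L^{-d}N_{\Lambda_L,\rN}(E_0)<\infty .
\end{equation}
If $\PP(\Omega(E_0))>0$, then $H$ is almost surely self-adjoint, $N(E_0)<\infty$,
and for almost all $\omega\in\Omega(E_0)$
\begin{equation}\label{conv}
 \lim_{L\to\infty}L^{-d}N_{\Lambda_L,\rD}(E)
 =\lim_{L\to\infty}L^{-d}N_{\Lambda_L,\rN}(E)=N(E)
\end{equation}
at all continuity points $E<E_0$ of $N$. In particular, the following are
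equivalent:
\begin{enumerate}
\item For every $E_0\in\R$, condition \eqref{bounded} holds almost surely.
\item $H$ is almost surely self-adjoint, $N$ is finite on $\R$, and almost surely
\eqref{conv} holds at all continuity points of $N$.
\end{enumerate}
\end{theorem}

\begin{proof} See Subsection~\ref{proofs}. \end{proof}

\begin{remarks}
\begin{enumerate}
\item Statement (ii) is the conclusion of \cite[Thm.~3.1]{HLMW}. The hypotheses of
that theorem imply \ass L, \ass E and \ass M, so it is recovered through
Theorem~\ref{moment} below. The proof of Theorem~\ref{main} works unchanged if $L$
runs through the odd integers, or the even ones, in both hypothesis and conclusion.
By Theorem~\ref{counter}, boundedness along an arbitrary sequence is not enough.
\item For $A=0$, Kirsch and Martinelli \cite{KM} obtained Dirichlet and Neumann
limits from the ergodic theorem of Akcoglu and Krengel \cite{AK}, which needs
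integrable counting functions. Matsuda and van Zuijlen \cite{MZ} follow this route
for distribution-valued potentials, a class not comparable with ours. With a
further hypothesis for the Neumann problem they prove uniqueness at continuity
points. Iftimie \cite{Ift} extended the identification of the Dirichlet limit in
\cite{DIM} to potentials with a singular negative part. We know of no earlier
necessary and sufficient condition for uniqueness.
\item Self-adjointness and the Dirichlet half of \eqref{conv} are auxiliary steps
here. For $A=0$, Duerinckx and Shirley \cite[App.~A]{DS} proved essential
self-adjointness if $V$ has a second moment and $V_-$ has a moment of order greater
than $d/2$.
\end{enumerate}
\end{remarks}

Next we remove the restriction to continuity points. Let $P_\rc(E)$ project onto
the closed span of the compactly supported solutions of $H\psi=E\psi$, and put
\begin{equation}
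 \kappa(E):=\EE\,\Tr\big[\chi_{\Lambda_1}P_\rc(E)\chi_{\Lambda_1}\big].
\end{equation}
Where $N$ is finite, $\kappa(E)$ is at most the jump $N(E+0)-N(E)$.

\begin{theorem}\label{all}
Assume \ass L and \ass E. Suppose that, with positive probability,
\begin{equation}\label{bounded2}
 \limsup_{Q\ni0,\ |Q|\to\infty}|Q|^{-1}N_{Q,\rN}(E_0)<\infty ,
\end{equation}
where $Q$ runs through all cubes containing the origin. Then almost surely, for all
regular sequences of cubes and \emph{all} $E<E_0$,
\begin{equation}\label{conv2}
 \lim_{n\to\infty}\frac{N_{Q_n,\rD}(E)}{|Q_n|}=N(E),\qquad
 \lim_{n\to\infty}\frac{N_{Q_n,\rN}(E)}{|Q_n|}=N(E+0)-\kappa(E).
\end{equation}
\end{theorem}

\begin{proof} See Subsection~\ref{proofs}. \end{proof}

Again, \eqref{bounded2} for all $E_0$ is necessary for \eqref{conv2} to hold with
finite limits for all $E$. We make no claim at $E=E_0$. We also leave open whether
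the weaker condition \eqref{bounded} suffices for centred cubes at a discontinuity.

\begin{corollary}\label{UC}
In Theorem~\ref{all} the two limits agree at $E$ if and only if, almost surely,
$\ker(H-E)$ is the closed span of its compactly supported elements. If the magnetic
field is constant and $V\in{\rm L}^{\max\{d,3\}/2}_\loc$, then $\kappa=0$. In
particular, in the setting of \cite{HLMW} the Neumann limit is $N(E+0)$, and
uniqueness fails at every discontinuity of $N$.
\end{corollary}

\begin{proof}
The limits differ by the trace per volume of the projection
$\chi_{\{E\}}(H)-P_\rc(E)$. By homogeneity this is zero only if the projection
vanishes almost surely. For the second claim we use Wolff's theorem \cite{Wol}: if
$d\ge3$, $\psi\in W^{2,2d/(d+2)}_\loc(\R^d)$ and
$|\Delta\psi|\le v|\psi|+w|\nabla\psi|$ with $v\in{\rm L}^{d/2}_\loc$ and
$w\in{\rm L}^d_\loc$, then $\psi$ cannot vanish on a non-empty open set unless
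$\psi=0$. In the symmetric gauge it applies to solutions of $H\psi=E\psi$ by
elliptic regularity. For $d=2$ one adds a variable on which nothing depends.
\end{proof}

For discrete operators, jumps of $N$ are entirely due to compactly supported
eigenfunctions and the convergence is uniform \cite{KLS,LV}. In the continuum,
\cite{GLV} proves convergence in ${\rm L}^p_\loc$ with respect to the energy for
potentials of finite local complexity.

\subsection{The Optimal Moment Condition}

Let $U$ be a bounded Lipschitz open set and let
$\sigma\in{\rm L}^\infty(\partial U)$ be real. We write $N_{U,\sigma}$ for the
counting function of the Robin form $h_U[\psi]+\int_{\partial U}\sigma|\psi|^2$ on
$\Q(U)$. The boundary term makes sense because $\psi\in W^{1,1}(U)$ and
$|\psi|\in W^{1,2}(U)$. The Neumann condition is $\sigma=0$.

\begin{theorem}\label{moment}
Assume \ass L, \ass E and \ass M. Then \eqref{bounded2} holds almost surely for
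every $E_0$, and
\begin{equation}\label{tail}
 N(E)\le c\,\EE\int_{\Lambda_1}\dd x\,\Phi\big((E+1-V(x))_+\big).
\end{equation}
Moreover, almost surely,
\begin{equation}\label{conv3}
 \lim_{t\to\infty}\frac{N_{tG,\rD}(E)}{|tG|}=N(E),\qquad
 \lim_{t\to\infty}\frac{N_{tG,\sigma_t}(E)}{|tG|}=N(E+0)-\kappa(E)
\end{equation}
for all $E\in\R$, all non-empty bounded Lipschitz open sets $G$, and all Robin
functions $\sigma_t$ on $\partial(tG)$ such that $s_t:=1+\|\sigma_t\|_\infty$
satisfies $\Phi(s_t^2)/s_t=o(t)$.
\end{theorem}

\begin{theorem}\label{counter}
Let the magnetic field be constant, possibly zero, and let
$\Psi:[0,\infty[\,\to[0,\infty[$ satisfy $\liminf_{t\to\infty}\Psi(t)/\Phi(t)=0$.
There are a locally bounded $\Z^d$-ergodic potential $V\le0$ and non-random
integers $L_k\to\infty$ with the following properties.
\begin{enumerate}
\item The restrictions of $V$ to the cubes $\Lambda_1(j)$, $j\in\Z^d$, are
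independent, and $\int_{\Lambda_1(j)}\Psi(V_-)$ is bounded uniformly in $j$ and
$\omega$.
\item Almost surely $H$ is self-adjoint and $H\ge-1$. The function $N$ is finite,
and almost surely $L^{-d}N_{\Lambda_L,\rD}(E)\to N(E)$ for all $E$.
\item Almost surely, for all $E\in\R$,
\[
 N(E)+1\le\liminf_{k\to\infty}L_k^{-d}N_{\Lambda_{L_k},\rN}(E)
 \le\limsup_{k\to\infty}L_k^{-d}N_{\Lambda_{L_k},\rN}(E)<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof} See Subsections~\ref{proofs} and \ref{finitevol}. \end{proof}

\begin{remarks}
\begin{enumerate}
\item Thus finiteness of $\EE\int_{\Lambda_1}\Psi(V_-)$ guarantees existence and
uniqueness if and only if $\liminf_{t\to\infty}\Psi(t)/\Phi(t)>0$. No moment of
$V_+$ or of the magnetic field is needed. For $d=3$, the third moment of $|V|$ in
\cite{HLMW} is replaced by the moment of order $3/2$ of $V_-$.
\item In the example of Theorem~\ref{counter}, the upper limit in \eqref{bounded}
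is almost surely infinite for every $E_0$. This follows from Theorem~\ref{main}.
\item Mine \cite{Min} gave conditions under which the Robin and Dirichlet limits
agree for $V\ge0$. By \eqref{conv3}, at a discontinuity every bounded Robin
condition yields the Neumann value, however repulsive it is. For $d\ge3$ our
restriction reads $s_t=o(t^{1/(d-1)})$, which is sharp. Indeed, let $A=0$, $V=0$,
$\sigma_t=-t^{1/(d-1)}$, and let $G$ be a cube. Disjoint test functions on one face,
with diameter a large multiple of $1/|\sigma_t|$, produce of order $t^d$
eigenvalues below any fixed energy.
\end{enumerate}
\end{remarks}

\subsection{Examples}

\begin{enumerate}
\item \emph{Alloy-type potentials.} Let the field be constant and
$V=\sum_{j\in\Z^d}\lambda_ju(\cdot-j)$, with independent and identically
distributed $\lambda_j$. Let $u\ge0$ be bounded, of compact support, and bounded
away from zero on some ball. Then the equivalent statements of Theorem~\ref{main}
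hold if and only if $\EE[(\lambda_0)_-^{d/2}]<\infty$. For sufficiency,
\eqref{specfn} gives $N_{Q,\rN}(E)\le c(1+|E|+\sup_QV_-)^{d/2}$ on cubes with edge
length in $[1,2]$. Now use bracketing and the ergodic theorem. For necessity,
condition on the neighbours of $\lambda_0$ being bounded. Disjoint test functions
in the ball give $N_{\Lambda_\ell,\rD}(E)\ge C^{-1}(\lambda_0)_-^{d/2}-C$ for a
fixed $\ell$, and Lemma~\ref{slide}(iii) applies.

\item \emph{Oscillating potentials.} Let $V=\nabla\cdot F$, where $F$ is a bounded
ergodic vector field with $\mathcal C^1$ realizations. On cubes with edge length in
$[1,2]$, the divergence theorem and the trace inequality give
$|\int V|\psi|^2|\le\frac14\|\Pi\psi\|^2+C\|\psi\|^2$. Summing over such cubes and
using Proposition~\ref{CLR} yields \eqref{bounded2} for every $E_0$. Here $V_-$ need
not have any finite moment.

\item \emph{The Landau Hamiltonian.} Let $d=2$ and $V=0$, with a constant field
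$B>0$. Take the Landau level $E=(n+\frac12)B$, where $n\ge0$. The Dirichlet limit
in \eqref{conv3} is $nB/2\pi$, whereas the Neumann and Robin limits are
$(n+1)B/2\pi$. The Neumann statement was proved by other methods for $n=0$ and
smooth domains in \cite{FFGKS}, and for discs and all $n$ in \cite{Disk}.
\end{enumerate}

\section{Proofs of the Main Results}

Subsection~\ref{tools} collects the general tools. The proofs of
Theorems~\ref{main}, \ref{all} and \ref{moment} follow in Subsection~\ref{proofs}.
They use a finite-volume eigenvalue bound and a description of the infinite-volume
operator, which are proved in the last two subsections.

\subsection{On Bracketing and Ergodic Averages}\label{tools}

For disjoint open subsets $U_i$ of $U$ one has $N_{U,\rD}\ge\sum_iN_{U_i,\rD}$. If
they exhaust $U$ up to a null set, then $N_{U,\rN}\le\sum_iN_{U_i,\rN}$. Also
$N_{U,\rD}\le N_{U,\rN}$. For real Lipschitz functions with $\sum_j\zeta_j^2=1$, the
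IMS formula reads
\[
 \sum_jh_U[\zeta_j\psi]=h_U[\psi]+\tfrac12\int_U\sum_j|\nabla\zeta_j|^2|\psi|^2 .
\]
Suppose that the \emph{error} $\frac12\sum_j|\nabla\zeta_j|^2$ is at most $\eps$.
The map $\psi\mapsto(\zeta_j\psi)_j$ is isometric. Hence the counting function at
$E$ is at most the sum, over $j$, of the counting functions at $E+\eps$ of spaces
containing the $\zeta_j\psi$. We call this estimate \emph{localization}. It was
used for the uniqueness problem in \cite{DIM}.

Integrals over subsets of $\G$ refer to counting or Lebesgue measure. For an
integrable random variable $X\ge0$ put $X(x):=X\circ\T_{-x}$. We use the
multiparameter ergodic theorem \cite[Ch.~6]{Kre} in the following form: almost
surely, for all continuous $f$ of compact support,
\begin{equation}\label{erg}
 \lim_{t\to\infty}t^{-d}\int_\G\dd x\,f(x/t)X(x)=\EE[X]\int_{\R^d}f .
\end{equation}
It follows from the usual form for boxes with a corner at the origin, by inclusion
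and exclusion and approximation of $f$. The same holds for a sublattice of $\Z^d$,
with $d$ replaced by its rank and $\EE[X]$ by the conditional expectation given its
invariant events.

A sequence of open sets $U_n$ is \emph{regular} if it is a regular sequence of
cubes, or if $U_n=t_nG$ with $t_n\to\infty$ and $G$ as in Theorem~\ref{moment}. By
\eqref{erg}, almost surely for all regular sequences and all $r>0$,
\begin{equation}\label{erg2}
 \frac1{|U_n|}\int_{\G\cap U_n}\dd x\,X(x)\to\EE[X],\qquad
 \frac1{|U_n|}\int_{\G\cap\partial_rU_n}\dd x\,X(x)\to0 .
\end{equation}
For cubes, pass to subsequences along which the rescaled cubes converge.

For $\ell\in\mathbb N$ and $x\in\G$ we define
\[
 Y_\ell(E,x):=\ell^{-d}N_{\Lambda_\ell(x),\rD}(E),\qquad
 D(E):=\sup_{\ell\in\mathbb N}\EE\,Y_\ell(E,0)\in[0,\infty].
\]
For $m\in\mathbb N$ we fix a real $\zeta\in\mathcal C_0^\infty(\Lambda_{m^2+2m})$
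whose translates $\zeta_j:=\zeta(\cdot-j)$ satisfy
\begin{equation}\label{partition}
 \sum_{j\in m^2\Z^d}\zeta_j^2=1,\qquad
 \frac12\sum_{j\in m^2\Z^d}|\nabla\zeta_j|^2\le\frac c{m^2}.
\end{equation}

\begin{lemma}\label{slide}
Let $U$ be bounded and open, and let $E\in\R$.
\begin{enumerate}
\item $N_{U,\rD}(E)\ge\int_{\{x\in\G:\,\Lambda_\ell(x)\subset U\}}\dd x\,Y_\ell(E,x)$.
\item If $\ell=m^2+2m$, then
\[
 N_{U,\rD}(E)\le(1+2/m)^d\int_{\{x\in\G:\,\Lambda_\ell(x)\cap U\ne\emptyset\}}
 \dd x\,Y_\ell(E+c/m^2,x).
\]
\item Almost surely $\liminf_nN_{U_n,\rD}(E)/|U_n|\ge D(E)$ for all regular
sequences. If $D(E)<\infty$, then $\EE|Y_\ell(E,0)-D(E)|\to0$ as $\ell\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), bracket with the cubes centred in $y+\ell\Z^d$ and average over
$y\in\G\cap[0,\ell[^d$. For (ii), localize with \eqref{partition} shifted by $y$
and average over $y\in\G\cap[0,m^2[^d$. The first claim of (iii) follows from (i)
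and \eqref{erg2}, after truncating $Y_\ell$ if it is not integrable. It implies
$\EE(Y_\ell(E,0)-D(E))_-\to0$ by bounded convergence. Since
$\EE Y_\ell(E,0)\le D(E)$, the second claim follows.
\end{proof}

The next lemma is a covering argument of the kind that underlies \cite{AK}.

\begin{lemma}\label{cover}
Let $D(E_0)<\infty$, $E<E_0$ and $\delta>0$. For all sufficiently large $L_1$ the
following holds. Let $\F$ be a measurable random family of cubes with edge lengths
in $[L_1,L_2]$, where $L_2<\infty$, such that $\F^{(\T_x\omega)}=\F^{(\omega)}+x$.
Let $R\ge3$, and suppose that with probability at least $p>0$ some $Q\in\F$ has
$0\in Q^R$. Then almost surely, for all large $L$, there are $Q_i\in\F$ such that
the $Q_i^R$ are disjoint subsets of $\Lambda_L$,
\[
 \sum_i|Q_i|\ge\theta L^d\quad\text{with}\quad\theta:=\tfrac12p(6R)^{-d},
\]
and $U:=\Lambda_L\setminus\bigcup_i\overline{Q_i}$ satisfies
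\[
 D(E)|U|-\delta L^d\le N_{U,\rD}(E)\le D(E+0)|U|+\delta L^d .
\]
\end{lemma}

\begin{proof}
By \eqref{erg2}, the points of $\G\cap\Lambda_{L-2RL_2}$ which lie in some $Q^R$
with $Q\in\F$ have measure at least $pL^d/2$ for large $L$. These cubes $Q^R$ are
contained in $\Lambda_L$. Vitali's lemma selects disjoint $Q_i^R$ such that the
$Q_i^{5R}$ cover those points. The measure of $\G\cap Q_i^{5R}$ is at most
$(6R)^d|Q_i|$, which proves the first bound.

Let $\ell\le L_1$ and $E'\le E_0$. Both domains of integration in
Lemma~\ref{slide} lie in $\Lambda_{L+\ell}$. They have measure
$|U|+O(\ell L^d/L_1)$, because they differ from $\G\cap U$ only near the faces of
$\Lambda_L$ and of the $Q_i$. By \eqref{erg2}, the integral of $Y_\ell(E',\cdot)$
over either domain differs from $D(E')|U|$ by at most
\[
 \big(O(\ell/L_1)+\EE|Y_\ell(E',0)-D(E')|+o(1)\big)L^d .
\]
For the lower bound take $E'=E$. For the upper bound take $E'>E$ with
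$D(E')\le D(E+0)+\delta/2$, and $\ell=m^2+2m$. In both cases choose first $\ell$
and then $L_1$ large, and apply Lemma~\ref{slide}.
\end{proof}

\begin{lemma}\label{dirichlet}
If $D(E_0)<\infty$, then almost surely $N_{U_n,\rD}(E)/|U_n|\to D(E)$ for all
regular sequences and all $E<E_0$.
\end{lemma}

\begin{proof}
By monotonicity it suffices to treat the rational energies and the discontinuities
of $D$, so we fix $E$. Suppose that $\limsup_\ell Y_\ell(E,0)>D(E)+\gamma$ with
probability $2p>0$, for some $\gamma>0$. Let $\F$ consist of the cubes with edge
length in $[L_1,L_2]$ and $N_{Q,\rD}(E)>(D(E)+\gamma)|Q|$. For large $L_2$,
Lemma~\ref{cover} applies with $R=3$. Bracketing gives
$N_{\Lambda_L,\rD}(E)\ge(D(E)+\gamma\theta-\delta)L^d$ for all large $L$. For
$\delta<\gamma\theta$ this contradicts Lemma~\ref{slide}(iii). Hence
$Y_\ell(E,0)\to D(E)$ almost surely.

For a regular sequence, choose integers $\ell_n$ with $U_n\subset\Lambda_{\ell_n}$
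and $\ell_n^d=O(|U_n|)$. Put $U_n':=\Lambda_{\ell_n}\setminus\overline{U_n}$.
Lemma~\ref{slide}(i) and \eqref{erg2} give
$N_{U_n',\rD}(E)\ge D(E)|U_n'|-o(\ell_n^d)$. Now
$N_{U_n,\rD}\le N_{\Lambda_{\ell_n},\rD}-N_{U_n',\rD}$ supplies the upper bound,
and Lemma~\ref{slide}(iii) the lower one.
\end{proof}

For a bounded set $S$, let $k(S)$ be the dimension of the space of solutions of
$H\psi=E\psi$ with support in $S$. The last lemma examines the case of equality in
Neumann bracketing; compare \cite{Saf}.

\begin{lemma}\label{strict}
Let $\Lambda$ be a cube and $\overline U\subset\Lambda$. Let $U_1,\dots,U_r$ be
disjoint open sets which exhaust $\Lambda\setminus\overline U$ up to a null set.
Suppose that $U,U_1,\dots,U_r$ carry closed, semibounded Neumann or Robin forms
with discrete spectrum, whose sum equals $h_\Lambda$ on $\Q(\Lambda)$. Then their
counting functions $n,n_1,\dots,n_r$ satisfy
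\[
 n(E)+k(U)\le n(E+0),\qquad
 N_{\Lambda,\rN}(E+0)\le n(E)+\sum_in_i(E+0)+k(\overline U).
\]
\end{lemma}

\begin{proof}
A solution with compact support in $U$ is an eigenfunction for the form on $U$.
This gives the first inequality. For the second, consider those $\psi$ in the
spectral subspace of $H_{\Lambda,\rN}$ for $]-\infty,E]$ which satisfy two
conditions. On $U$ they are orthogonal to the eigenfunctions with eigenvalue $<E$,
and on each $U_i$ to those with eigenvalue $\le E$. They form a subspace of
codimension at most $n(E)+\sum_in_i(E+0)$. For such $\psi$, the non-positive number
$h_\Lambda[\psi]-E\|\psi\|^2$ is a sum of non-negative terms, so all terms vanish.
Hence $\psi=0$ on every $U_i$ and $H_{\Lambda,\rN}\psi=E\psi$. Extended by zero,
$\psi$ solves $H\psi=E\psi$ and is supported in $\overline U$.
\end{proof}

\subsection{Proofs of Theorems~\ref{main}, \ref{all} and \ref{moment}}\label{proofs}

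\begin{proof}[\bf Proof of Theorem~\ref{main}]
The hypothesis and Lemma~\ref{slide}(iii) give $D(E_0)<\infty$. By
Proposition~\ref{trace} below, $H$ is almost surely self-adjoint and $N=D$ on
$]-\infty,E_0]$. Lemma~\ref{dirichlet} gives the Dirichlet limit. It remains to
prove that, for almost all $\omega\in\Omega(E_0)$ and all $E<E_0$,
\begin{equation}\label{upper}
 \limsup_{L\to\infty}L^{-d}N_{\Lambda_L,\rN}(E)\le N(E+0).
\end{equation}

\emph{Step 1: lining the boundary.} Fix an integer $M\ge3$. Put $a:=L/M$ and
$b_i:=-L/2+ia$ for $1\le i\le M-1$. Choose functions $\eta_i$ on $]-L/2,L/2[$ with
$\sum_i\eta_i^2=1$ and $|\eta_i'|\le c/a$. We require $\eta_i$ to vanish to the
left of $b_i-\frac34a$ unless $i=1$, and to the right of $b_i+\frac34a$ unless
$i=M-1$. Their products $\zeta_y$ are indexed by the points
$y\in\{b_1,\dots,b_{M-1}\}^d$.

Call $y$ \emph{outer} if $S_y:=\{k:|y_k|=L/2-a\}$ is non-empty. There are at most
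$2dM^{d-1}$ outer points. The square root of the sum of the remaining $\zeta_y^2$
has compact support in $\Lambda_L$. Suppose that for each outer $y$ we have a cube
$Q_y\subset\Lambda_L$ outside of which $\zeta_y$ vanishes. Then localization gives
\begin{equation}\label{lining}
 N_{\Lambda_L,\rN}(E)\le N_{\Lambda_L,\rD}(E+c/a^2)
 +\sum_{y\text{ outer}}N_{Q_y,\rN}(E+c/a^2).
\end{equation}

\emph{Step 2: good centres.} Let $\Omega_n$ be the event that
$N_{\Lambda_L,\rN}(E_0)\le nL^d$ for all $L\ge n$. Then
$\Omega(E_0)=\bigcup_n\Omega_n$. Fix $n$, and call $x\in\Z^d$ \emph{good} if
$\T_{-x}\omega\in\Omega_n$. For non-empty $S\subset\{1,\dots,d\}$ and
$\epsilon\in\{\pm1\}^S$ consider the subspace
\[
 \Gamma_{S,\epsilon}:=\{x\in\R^d:\epsilon_kx_k\text{ is the same for all }k\in S\}.
\]
It is spanned by its lattice points. The conditional probability of $\Omega_n$,
given any sigma-algebra, is positive almost everywhere on $\Omega_n$. We apply
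\eqref{erg} to the finitely many lattices $\Gamma_{S,\epsilon}\cap\Z^d$. It shows
the following for almost all $\omega\in\Omega_n$, every $M$, and all large $L$.
Each point of $\Gamma_{S,\epsilon}\cap\Lambda_L$ lies within distance $a/10$ of a
good point of $\Gamma_{S,\epsilon}$.

\emph{Step 3: conclusion.} An outer point $y$ belongs to $\Gamma_{S,\epsilon}$ with
$S=S_y$ and $\epsilon_k$ the sign of $y_k$. Choose a good $x\in\Gamma_{S,\epsilon}$
with $|x-y|\le a/10$. The number $\rho:=L/2-\epsilon_kx_k$ is the same for all
$k\in S$ and lies in $[0.9a,1.1a]$. Put $Q_y:=\Lambda_{2\rho}(x)$. In a direction
$k\in S$, this cube reaches the boundary of $\Lambda_L$ exactly and has length at
least $1.8a$. In any other direction its side contains $]y_k-0.8a,y_k+0.8a[$ and is
contained in $]y_k-1.2a,y_k+1.2a[$, where $|y_k|\le L/2-2a$. So $Q_y$ is admissible
in \eqref{lining}.

Since $x$ is good, $N_{Q_y,\rN}(E_0)\le n(2.2L/M)^d$ for large $L$. Thus for every
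$E'\in\,]E,E_0[$ the left side of \eqref{upper} is at most $N(E')+cn/M$. Let
$M\to\infty$ and $E'\downarrow E$. This proves \eqref{upper}, and hence that (i)
implies (ii). The converse follows from monotonicity in $E$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{all}]
As before $D(E_0)<\infty$, so $N=D$ up to $E_0$ and the Dirichlet limit is known.

\emph{Step 1: upper bound.} For some $C_0$ the following event has positive
probability: $N_{Q,\rN}(E_0)\le C_0|Q|$ for all cubes $Q\ni0$ with edge length at
least $C_0$. By \eqref{erg2}, almost surely, all but finitely many cubes of any
regular sequence contain a point $x\in\G$ such that $\T_{-x}\omega$ lies in this
event. Therefore
\begin{equation}\label{crude}
 N_{Q_n,\rN}(E_0)\le C_0|Q_n|\quad\text{for all large }n,
\end{equation}
simultaneously for all regular sequences of cubes. Apply \eqref{lining}, translated
to $Q_n$, with $Q_y=\Lambda_{2a}(y)$. For fixed $M$ these cubes form regular
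sequences. Letting $n\to\infty$ and then $M\to\infty$, we obtain for all $E<E_0$
\begin{equation}\label{upper2}
 \limsup_{n\to\infty}|Q_n|^{-1}N_{Q_n,\rN}(E+0)\le N(E+0).
\end{equation}
This settles the continuity points. We now fix one of the countably many
discontinuities $E<E_0$ and write $\bar N:=N(E+0)$.

\emph{Step 2: lower bound.} We claim that almost surely, for all regular sequences
of cubes,
\begin{equation}\label{closed}
 \lim_{n\to\infty}|Q_n|^{-1}N_{Q_n,\rN}(E+0)=\bar N .
\end{equation}
Otherwise there are $\gamma,p>0$ and $R\ge3$ such that, with probability at least
$2p$, arbitrarily large cubes satisfy $0\in Q^R$ and
$N_{Q,\rN}(E+0)\le(\bar N-\gamma)|Q|$.

Let $M\in\mathbb N$ and $\delta:=1/M$. The \emph{collar} of a cube $Q$ consists of
the $(M+2)^d-M^d$ cubes of volume $|Q|/M^d$ which tile $Q^{1+2\delta}\setminus Q$.
Choose $E_1\in\,]E,E_0[$ with $N(E_1+0)\le\bar N+\delta$. Choose $L_1$ as in
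Lemma~\ref{cover} for $E_1$ and $\delta$, and so large that
$cM^2/L_1^2\le(E_1-E)/2$. For $0<\eps\le(E_1-E)/2$ let $\F$ be the family of cubes
$Q$ with edge length in $[L_1,L_2]$ such that
\[
 N_{Q,\rN}(E+\eps)\le(\bar N-\gamma)|Q|,\qquad
 N_{Q',\rN}(E_0)\le C_0|Q'|\ \text{ for all $Q'$ in the collar of $Q$}.
\]
By \eqref{crude} and the discreteness of the spectrum, we may take $L_2$ so large
and $\eps$ so small that Lemma~\ref{cover} applies to $\F$ with $R$ and $p$. Let
$Q_i$ and $U$ be the sets it provides. Note that $\theta$ does not depend on $M$.

Restrict $\psi\in\Q_\rc(\Lambda_L)$ to the $Q_i$ and to $U$. On $U$ localize with
two functions. The first vanishes near every $\overline{Q_i}$, and the second
vanishes outside the $Q_i^{1+2\delta}$. The error is at most $cM^2/L_1^2$. The
first piece lies in $\Q_\rc(U)$. To the second we apply Neumann bracketing on the
collars. This gives
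\begin{align*}
 N_{\Lambda_L,\rD}(E+\eps)
 &\le\sum_iN_{Q_i,\rN}(E+\eps)+N_{U,\rD}(E_1)+\sum_i\sum_{Q'}N_{Q',\rN}(E_1)\\
 &\le(\bar N-\gamma)\sum_i|Q_i|+(\bar N+\delta)|U|+\delta L^d+cC_0\delta L^d\\
 &\le\big(\bar N-\gamma\theta+(2+cC_0)\delta\big)L^d .
\end{align*}
After division by $L^d$ the left side tends to $N(E+\eps)\ge\bar N$. For large $M$
this is a contradiction, and \eqref{closed} follows.

\emph{Step 3: the eigenvalues equal to $E$.} Apply Lemma~\ref{strict} with $U=Q_n$,
$\Lambda=Q_n^{1+2/M}$, and the collar of $Q_n$. By \eqref{crude}, \eqref{closed} and
Proposition~\ref{trace}(ii), all accumulation points of $N_{Q_n,\rN}(E)/|Q_n|$ lie
between $\bar N-\kappa(E)-cC_0/M$ and $\bar N-\kappa(E)$. Let $M\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{moment}]
Proposition~\ref{CLR} gives $N_{Q,\rN}(E)\le c\int_Q\Phi((E+1-V)_+)$ for cubes with
$|Q|\ge1$. With \eqref{erg2} this proves \eqref{bounded2} and \eqref{tail}. The
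Dirichlet limit in \eqref{conv3} is Lemma~\ref{dirichlet}.

Let $U=tG$ with $t\ge1$, and write $s=s_t$. For all $r>0$ below a constant
depending on $G$, we have $|\partial_rU|\le Crt^{d-1}$ and
\[
 \int_{\partial U}|f|^2\le C\int_{U\cap\partial_rU}\big(r|\nabla f|^2+r^{-1}|f|^2\big),
 \qquad f\in W^{1,2}(U).
\]
The constant does not depend on $t$. Both bounds follow by integrating along
vertical segments in the graph charts of $\partial G$, and scaling. Take $f=|\psi|$
and $r=c_G/s$ with a small constant $c_G$. Then
\begin{equation}\label{tr}
 s\int_{\partial U}|\psi|^2\le\tfrac14\|\Pi\psi\|^2+Cs^2\int_{U\cap\partial_rU}|\psi|^2 .
\end{equation}
Together with Proposition~\ref{CLR}, this shows that the Robin form is closed and
semibounded, with discrete spectrum.

Given $\eps>0$, localize with two functions of the distance to $\partial U$, with
error at most $\eps$. The first has compact support in $U$. The second is supported
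in $\partial_bU$, where $b$ depends only on $\eps$. Suppose that $\psi$ is supported
in $\partial_bU$ and its Robin form is less than $(E+\eps)\|\psi\|^2$. By
\eqref{tr}, $\frac12\|\Pi\psi\|^2+\|\psi\|^2<\int W|\psi|^2$, where
\[
 W:=(2V_-+2|E+\eps|+1)\chi_{\partial_bU}+2Cs^2\chi_{\partial_rU}.
\]
Hence Proposition~\ref{CLR} gives
\begin{equation}\label{layer}
 N_{U,\sigma_t}(E)\le N_{U,\rD}(E+\eps)
 +C\int_{\partial_bU}\big(1+\Phi(V_-)\big)+Ct^{d-1}\Phi(s^2)/s .
\end{equation}
The last two terms are $o(t^d)$ by \eqref{erg2} and the hypothesis. Consequently,
for all $E$,
\begin{equation}\label{upper3}
 \limsup_{t\to\infty}|tG|^{-1}N_{tG,\sigma_t}(E+0)\le N(E+0).
\end{equation}
Since $N_{U,\rD}\le N_{U,\sigma_t}$, this settles the continuity points.

At a discontinuity, take a cube $\Lambda\supset\overline G$. Then
$G':=\Lambda\setminus\overline G$ is a bounded Lipschitz open set. Give $tG'$ the
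Robin function which is $-\sigma_t$ on $\partial(tG)$ and zero on
$\partial(t\Lambda)$. The two boundary terms cancel on $\Q(t\Lambda)$, so
Lemma~\ref{strict} applies. We use \eqref{closed} for $t\Lambda$, \eqref{upper3}
for $G'$, and Proposition~\ref{trace}(ii). They yield
\[
 \liminf_{t\to\infty}t^{-d}N_{tG,\sigma_t}(E)
 \ge N(E+0)\big(|\Lambda|-|G'|\big)-\kappa(E)|G| .
\]
The first inequality of Lemma~\ref{strict} and \eqref{upper3} give the matching
upper bound.
\end{proof}

\subsection{Finite-Volume Estimates and the Counterexample}\label{finitevol}

The following bound is of Cwikel--Lieb--Rozenblum type. For $d=2$ the function
$\Phi$ goes back to Solomyak \cite{Sol}. We include a proof by the method of Rumin
\cite{Rum} and Frank \cite{Fra}, which makes clear that the constant is independent
of $A$.

\begin{proposition}\label{CLR}
Let $G$ be a bounded Lipschitz open set and let $U$ be a translate of $tG$, where
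$t\ge1$. Let $|A|^2\in{\rm L}^1(U)$ and let $W\ge0$ be measurable. Suppose that
$\frac12\|\Pi\psi\|^2+\|\psi\|^2<\int_UW|\psi|^2$ for all non-zero $\psi$ in an
$n$-dimensional subspace of ${\rm L}^2(U)$. Then $n\le C\int_U\Phi(W)$, where $C$
depends only on $G$.
\end{proposition}

\begin{proof}
Let $T\ge1$ be the Neumann operator of the form on the left side. The Neumann
Laplacian of $G$ satisfies $\|e^{s\Delta/2}\|_{2\to\infty}^2\le C(1+s^{-d/2})$, see
\cite[Sec.~2.4]{Dav}. By scaling, the same bound holds on $U$. The diamagnetic
inequality $|e^{-sT}\psi|\le e^{s\Delta/2}|\psi|$ is valid for Neumann conditions,
see \cite[App.~A]{HLMW2} and \cite{HS}. So the bound also holds for $e^{-sT}$.
Hence $T$ has discrete spectrum. Taking $s=1/\lambda$, we see that its eigenvalues
$\lambda_k$ and normalized eigenfunctions $\varphi_k$ obey
\begin{equation}\label{specfn}
 \sum_{\lambda_k\le\lambda}|\varphi_k(x)|^2\le C\lambda^{d/2}\qquad(\lambda\ge1)
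\end{equation}
for almost all $x$. Summation by parts gives
$\sum_{\lambda_k\le\lambda}\lambda_k^{-1}|\varphi_k(x)|^2\le C\Phi(\lambda)/\lambda$
for all $\lambda>0$.

Choose a basis $\psi_1,\dots,\psi_n$ of the subspace such that the $T^{1/2}\psi_i$
are orthonormal. Put $\rho:=\sum_i|\psi_i|^2$ and
$\rho_\lambda:=\sum_i|\Theta(T-\lambda)\psi_i|^2$. Then $n\le\int W\rho$ and
$\int_0^\infty\dd\lambda\int_U\rho_\lambda=n$. Bessel's inequality, applied to the
low-energy parts, gives $\rho\le2\rho_\lambda+2C\Phi(\lambda)/\lambda$. Integrate
this over $0<\lambda<4W(x)$ and use that $\Phi(\lambda)/\lambda$ increases:
\[
 W\rho\le\tfrac12\int_0^\infty\dd\lambda\,\rho_\lambda+\tfrac12C\Phi(4W).
\]
Integration over $U$ yields $n\le C\int_U\Phi(4W)$.
\end{proof}

Suppose that $\Phi(V_-)$ is integrable on $U$, and take
$W=\eps^{-1}V_-\Theta(V_--K)$. For large $K$ the bound is less than one. Thus $V_-$
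has relative form bound zero, as was claimed earlier.

The counterexample is built from wells which bind a particle only when a Neumann
wall passes along one of their faces. For $Q:=\Lambda_a$ write
$Q^\pm:=Q\cap\{\pm x_1>0\}$, and put
$\mathcal E_U[u]:=\int_U(\frac12|\nabla u|^2+|u|^2)$.

\begin{lemma}\label{well}
Let $\Psi$ be as in Theorem~\ref{counter}, $0<a\le1$, $K>0$ and $\eps>0$. There are
a box $B\subset Q^-$ and a number $v>0$ such that
\begin{enumerate}
\item $|B|\Phi(v)\le c$ and $\Psi(v)\le\eps\Phi(v)$;
\item $v\int_B|u|^2\le\frac9{10}\mathcal E_Q[u]$ for all $u\in W^{1,2}(Q)$;
\item some real $u\in W^{1,2}(Q^-)$, vanishing near $\partial Q$, has
$\frac12\|\nabla u\|^2-v\int_Bu^2<-K\|u\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\in\,]0,1[$, to be chosen depending only on $d$. For $r<a/4$ set
\[
 B^\pm:=\{0<\pm x_1<\eta r,\ |x_2|,\dots,|x_d|<r\},\qquad
 \lambda(r):=\min_{u}\frac{\mathcal E_{Q^-}[u]}{\int_{B^-}|u|^2}.
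\]
We take $B:=B^-$ and $v:=\frac65\lambda(r)$. Test with a function equal to one on
$B^-$, namely a cut-off at scale $r$ if $d\ge3$ and a logarithmic cut-off if $d=2$.
For small $r$ this gives
\begin{equation}\label{cap}
 \lambda(r)|B^-|\le cr^{d-2}\quad(d\ge3),\qquad
 \lambda(r)|B^-|\le c/|\log r|\quad(d=2),
\end{equation}
with $c$ independent of $\eta$ and $a$. In particular
$\lambda(r)\le c/(\eta r^2)$. It also follows that $|B|\Phi(v)$ is bounded by a
constant depending only on $d$ and $\eta$.

Put $I^\pm:=\int_{B^\pm}|u|^2$. Comparing $u(-x_1,x')$ with $u(x_1,x')$ gives
$I^-\le2I^++4\eta^2r^2\int_Q|\nabla u|^2$. By symmetry,
$\lambda(r)I^\pm\le\mathcal E_{Q^\pm}[u]$. Therefore
\[
 \tfrac32\lambda(r)I^-\le\lambda(r)(I^-+I^+)+2\lambda(r)\eta^2r^2\int_Q|\nabla u|^2
 \le(1+c\eta)\mathcal E_Q[u].
\]
Choosing $\eta$ with $c\eta\le\frac18$ proves (ii).

Let $u_r$ be a real minimizer with $\mathcal E_{Q^-}[u_r]=1$. For smooth $\varphi$,
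its Euler equation gives
\[
 |\mathcal E_{Q^-}(\varphi,u_r)|=\lambda(r)\Big|\int_B\overline\varphi\,u_r\Big|
 \le\|\varphi\|_\infty(\lambda(r)|B|)^{1/2}.
\]
By \eqref{cap}, $u_r\to0$ weakly in $W^{1,2}(Q^-)$ as $r\to0$. Hence $\|u_r\|\to0$.
Take $\zeta\in\mathcal C_0^\infty(Q)$ with $0\le\zeta\le1$ and $\zeta=1$ on
$\Lambda_{a/2}$. For $u=\zeta u_r$ we have $\frac12\|\nabla u\|^2\le1+o(1)$,
$v\int_Bu^2=\frac65$ and $\|u\|\to0$. This proves (iii) for small $r$.

Finally, the unit ball of $W^{1,2}(Q^-)$ is compact in ${\rm L}^2$. So
$1/\lambda(r)$ is continuous and tends to zero with $r$. Thus $v$ takes all large
values, and there are arbitrarily small $r$ with $\Psi(v)\le\eps\Phi(v)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{counter}]
For $k\ge1$ put
\[
 q_k:=2^{(4d)^k},\qquad L_k:=q_k^{2(d-1)},\qquad p_k:=L_k^{-1/2},\qquad
 n_k:=L_k^{3/2}.
\]
Then $L_{k+1}=L_k^{4d}$ and $\sum_kp_k<1$. The slab
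$\Lambda_1\cap\{|x_1|<q_k^{-3}/2\}$ is tiled by $n_k$ cubes of edge length
$a=q_k^{-3}$. In each of them place the well $-v\chi_B$ of Lemma~\ref{well}, with
$K=k$ and $\eps=1/n_k$. Call the resulting function $w_k$, and put $w_0:=0$. Then
\begin{equation}\label{wk}
 \int_{\Lambda_1}\Psi(-w_k)\le\Psi(0)+c,\qquad\int_{\Lambda_1}\Phi(-w_k)\le cn_k .
\end{equation}
Give each site $j\in\Z^d$ an independent \emph{type} $k_j$. It equals $k\ge1$ with
probability $p_k$, and zero otherwise. Set $V:=\sum_jw_{k_j}(\cdot-j)$. This proves
(i).

Apply Lemma~\ref{well}(ii) to $|\psi|$ in each small cube. It gives
$h[\psi]\ge\frac1{20}\|\Pi\psi\|^2-\|\psi\|^2$ on $\Q_\rc(\R^d)$. By
Proposition~\ref{CLR}, $D$ is finite on $\R$. Now (ii) follows from
Proposition~\ref{trace} and Lemma~\ref{dirichlet}.

The face $x_1=L_k/2$ of $\Lambda_{L_k}$ has $(L_k-1)^{d-1}$ lattice sites in its
interior. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely
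$(1+o(1))p_kL_k^{d-1}$ of them have type $k$. Each contributes $n_k$ half-cubes
$Q^-$ which lie in $\Lambda_{L_k}$ and have their cut side on that face. The
functions in Lemma~\ref{well}(iii) therefore extend by zero to elements of
$\Q(\Lambda_{L_k})$. Work in the symmetric gauge and multiply each of them by
$e^{\ii A(y)\cdot x}$, where $y$ is the centre of its small cube. Their Rayleigh
quotients are then at most $-k+C$. Their supports are disjoint from one another and
from $\Lambda_{L_k-2}$. Since $p_kn_k=L_k$, we obtain for large $k$
\[
 N_{\Lambda_{L_k},\rN}(E)\ge N_{\Lambda_{L_k-2},\rD}(E)+(1+o(1))L_k^d .
\]
This is the lower bound in (iii).

For the upper bound use \eqref{layer} with $\sigma=0$ and $\eps=1$. Its derivation
did not involve \ass M. The layer $\partial_b\Lambda_{L_k}$ meets $O(L_k^{d-1})$
unit cubes $\Lambda_1(j)$. Almost surely, for large $k$, none of them has type
greater than $k$, because $\sum_kL_k^{d-1}p_{k+1}<\infty$. As above, at most
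$Cp_kL_k^{d-1}$ of them have type $k$. By \eqref{wk}, the integral of $\Phi(V_-)$
over the layer is at most $CL_k^{d-1}(n_{k-1}+p_kn_k)=O(L_k^d)$.
\end{proof}

\subsection{Infinite-Volume Estimates}

It remains to relate $D$ to the operator $H$.

\begin{proposition}\label{trace}
Suppose that $D(E_0)<\infty$.
\begin{enumerate}
\item $H$ is almost surely self-adjoint, $H=\overline{H_\rc}$, and $N(E)=D(E)$ for
$E\le E_0$.
\item For each $E<E_0$, almost surely, $k(U_n)/|U_n|$ and $k(\overline{U_n})/|U_n|$
tend to $\kappa(E)$ for all regular sequences.
\end{enumerate}
\end{proposition}

We use the dimension theory of Murray and von Neumann in an elementary form. A
measurable family $P$ of bounded operators is \emph{covariant} if, for some
$q\in\mathbb N$,
\[
 P^{(\T_x\omega)}=T_{x,\omega}P^{(\omega)}T_{x,\omega}^\dagger
 \qquad\text{for all }x\in q\Z^d .
\]
For a covariant projection put $\tau(P):=q^{-d}\,\EE\|\chi_{\Lambda_q}P\|_\HS^2$.
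Any other fundamental domain of $q\Z^d$ gives the same value, as does any multiple
of $q$. Thus $N(E)=\tau(\Theta(E-H))$ and $\kappa(E)=\tau(P_\rc(E))$. All families
below arise from those of Propositions~\ref{finite} and \ref{infinite} by products,
functional calculus, kernels and countable closed spans. Hence they are measurable.

\begin{lemma}\label{compare}
Let $P$ and $P'$ be covariant projections.
\begin{enumerate}
\item If $P'$ is injective on $\ran P$, then $\tau(P)\le\tau(P')$.
\item Suppose that $\ran P\subset\mathcal D(H)$ and
${\rm Re}\,\langle u,Hu\rangle\le E\|u\|^2$ on $\ran P$. Then, for
$\ell=m^2+2m$,
\[
 \tau(P)\le(1+2/m)^d\,\EE\,Y_\ell(E+2c/m^2,0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The partial isometry $W$ in the polar decomposition of $P'P$ is covariant. It
satisfies $W^\dagger W=P$ and $WW^\dagger\le P'$. With
$\chi_j:=\chi_{\Lambda_q(j)}$ and sums over $j\in q\Z^d$, covariance gives
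\[
 q^d\tau(P)=\sum_j\EE\|\chi_jW\chi_0\|_\HS^2=\sum_j\EE\|\chi_0W\chi_{-j}\|_\HS^2
 =\EE\|\chi_0W\|_\HS^2\le q^d\tau(P').
\]

(ii) Take $\zeta_j$ and $c$ from \eqref{partition}. Let $F_j$ be the spectral
subspace of $H_{\Lambda_\ell(j),\rD}$ below $E+2c/m^2$. Let $P'$ project onto the
closed span of the spaces $\zeta_jF_j$. If $u\in\ran P$ and $P'u=0$, then
$\zeta_ju\perp F_j$ for all $j$. Moreover,
$h[\zeta_ju]={\rm Re}\,\langle\zeta_j^2u,Hu\rangle+\frac12\||\nabla\zeta_j|u\|^2$.
Hence
\[
 (E+2c/m^2)\|u\|^2\le\sum_jh[\zeta_ju]\le(E+c/m^2)\|u\|^2,
\]
and $u=0$. By (i), $\tau(P)\le\tau(P')$. For a cube $\Lambda$ we have
\[
 \|\chi_\Lambda P'\|_\HS^2\le\rank(\chi_\Lambda P')
 \le\sum_{j:\,\Lambda_\ell(j)\cap\Lambda\ne\emptyset}\dim F_j .
\]
Take expectations, divide by $|\Lambda|$, and let $\Lambda$ grow. This gives
$\tau(P')\le m^{-2d}\,\EE\dim F_0$, which is the claim.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{trace}]
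\emph{Self-adjointness.} Let $P_z$ project onto $\ker(H-z)$. Suppose that
${\rm Im}\,z={\rm Im}\,w=\pm1$ and $|z-w|<1$. If $u\in\ran P_w$ and $P_zu=0$, then
$u=(\overline{H_\rc}-\bar z)\varphi$ with $\|\varphi\|\le\|u\|$. Therefore
$\|u\|^2=\langle(w-z)u,\varphi\rangle$, which forces $u=0$. By
Lemma~\ref{compare}(i), $\tau(P_{E\pm\ii})$ does not depend on $E\in\R$. By
Lemma~\ref{compare}(ii) with $m=1$, it is at most $\EE N_{\Lambda_3,\rD}(E+2c)$.
This tends to zero as $E\to-\infty$ by dominated convergence, since
$N_{\Lambda_3,\rD}(E_0)$ is integrable. Hence $P_{\pm\ii}=0$ almost surely, and
$H=\overline{H_\rc}$ is self-adjoint.

\emph{The inequality $N\le D$.} Apply Lemma~\ref{compare}(ii) to
$P=\chi_{[-n,E']}(H)$ with $E'<E$, and let $m\to\infty$. This gives
$\tau(P)\le D(E)$. Now let $n\to\infty$ and $E'\uparrow E$.

\emph{The inequality $D\le N$.} Put $R:=(H-\ii)^{-1}$ and $B:=(H-E)(1+H^2)^{-1}$.
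For $j\in\ell\Z^d$ let $M_j$ be the closed space of all $g$ such that $Rg$ vanishes
almost everywhere outside $\Lambda_\ell(j)$. Since $H$ is local, $g$ and $HRg$
vanish there as well. Moreover,
$\langle g',Bg\rangle=\langle Rg',(H-E)Rg\rangle$. So the $M_j$ are mutually
orthogonal, both for the scalar product and for the form of $B$.

Let $F_j$ be the strictly negative spectral subspace of the compression of $B$ to
$M_j$. The core property in Proposition~\ref{infinite} gives
$\dim F_j\ge N_{\Lambda_\ell(j),\rD}(E)$. The projection $P$ onto $\bigoplus_jF_j$
is covariant, and $\tau(P)=\ell^{-d}\,\EE\dim F_0\ge\EE Y_\ell(E,0)$. Every non-zero
$g\in\ran P$ has $\langle g,Bg\rangle<0$, and hence $\Theta(E-H)g\ne0$.
Lemma~\ref{compare}(i) gives $\EE Y_\ell(E,0)\le N(E)$. This proves (i).

\emph{Compactly supported solutions.} Let $P^{(\ell)}$ project onto the closed span
of the solutions supported in some cube $\Lambda_\ell(x)$ with $x\in\G$. Rational
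centres suffice here. These projections are covariant under all of $\G$ and increase
to $P_\rc(E)$. Put $U^-:=U\setminus\partial_{\ell\sqrt d}U$. A cube
$\Lambda_\ell(x)$ which meets $U^-$ lies in $U$. Hence, if $|\partial U|=0$,
\[
 \|\chi_{U^-}P^{(\ell)}\|_\HS^2\le\rank(\chi_{U^-}P^{(\ell)})\le k(U)
 \le k(\overline U)\le\|\chi_UP_\rc(E)\|_\HS^2 .
\]
Take $U=U_n$ and divide by $|U_n|$. We apply \eqref{erg2} with
$X=\|\chi_{\Lambda_1}P\|_\HS^2$, for $P=P^{(\ell)}$ and $P=P_\rc(E)$. The outer
terms then tend to $\tau(P^{(\ell)})$ and $\kappa(E)$. Letting $\ell\to\infty$
proves (ii).
\end{proof}

\end{document}
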